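\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{^\mathsf{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mlt}{\mathrm{mlt}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\id}{\mathrm{id}}

\title{The complexity of the Gaussian rank of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gaussian rank $r(G)$ of a graph is the least sample size for which the maximum likelihood estimate (MLE) in its Gaussian graphical model exists for all data in general position. Determining it is one of the two forms of a problem of Dempster and Lauritzen. We show that this form of the problem is intractable. For every fixed $n \geq 5$, it is coNP-hard to decide whether $r(G) \leq n$, even for graphs whose MLE exists almost surely from $n$ samples. If $n$ is part of the input, the question is hard both for the universal theory of the reals and for the second level of the polynomial hierarchy. We also characterise the graphs with $r(G) \leq 3$ and recognise them in polynomial time.
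\end{abstract}

\maketitle

\section*{Introduction}

A Gaussian graphical model describes the conditional independences among jointly normal variables by the missing edges of a graph~\cite{Dem72}. If the graph is sparse, the maximum likelihood estimate (MLE) can exist with far fewer samples than variables. The Dempster--Lauritzen problem asks how many samples are needed, in terms of the graph.

Some degenerate data must be excluded for this question to make sense, and Ben-David~\cite{BD15} formulates two versions. The first asks that the MLE exists almost surely. Its answer is the \emph{maximum likelihood threshold} $\mlt(G)$. The second asks that the MLE exists whenever the $n$ samples are in \emph{general position}, meaning that all $n \times n$ principal minors of the sample covariance matrix are non-zero. Its answer is the \emph{Gaussian rank} $r(G)$. The second version gives a stronger guarantee, since it names the data that are excluded: those in which some $n$ variables are exactly collinear. It is the subject of this paper.

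We return to the following example several times.

\begin{example}\label{ex:first}
Let $G$ be the four-cycle with every vertex doubled. Its vertices are $1,\ldots,8$, and its non-edges are the pairs between $\{1,2\}$ and $\{5,6\}$ and the pairs between $\{3,4\}$ and $\{7,8\}$. We will see that the MLE exists almost surely from five samples, but fails to exist for some five samples in general position. In fact $r(G)=6$.
\end{example}

The maximum likelihood threshold has been bounded using treewidth~\cite{Buh93}, algebraic geometry~\cite{Uhl12,BS19} and rigidity theory~\cite{GS18,BDG24}. For the Gaussian rank, the best general result that we know of is~\cite[Theorem 1.1]{BD15}:
\begin{equation}\label{eq:bounds}
\kappa^*(G)+1 \;\leq\; r(G) \;\leq\; \delta^*(G)+1 .
\end{equation}
Here $\kappa^*(G)$ is the largest vertex connectivity of a subgraph of $G$, and $\delta^*(G)$ is the largest minimum degree of a subgraph. Both can be computed in polynomial time. They agree for chordal graphs, cycles and grids, so one might hope for an equally tractable formula in general. To our knowledge, no hardness result for the Gaussian rank has been proved before.

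We show that there is no such formula unless $\mathrm{P}=\mathrm{NP}$. For each fixed $n \geq 5$, deciding whether $r(G) \leq n$ is coNP-hard, see Theorem~\ref{thm:fixed}. The graphs in our reduction all have $\mlt(G)=n$, so it is also hard to decide whether the two versions of the problem have the same answer. When $n$ is part of the input, the question is $\forall\RR$-hard and $\Pi_2^p$-hard, see Theorem~\ref{thm:input}. In the other direction, Theorem~\ref{thm:three} characterises $r(G) \leq 3$ by a condition that can be tested in polynomial time. We do not resolve the one remaining sample size $n=4$, see Problem~\ref{prob:four}. Our results also do not determine the complexity of $\mlt(G)$, a question raised in~\cite{BDG24}.

The proofs study the Cholesky factor of a matrix that certifies non-existence of the MLE. General position forces most columns of this factor to vanish, and the missing edges of the graph force equalities between ratios of the remaining entries. We use these equalities to express Boolean choices in Section~\ref{sec:fixed} and arithmetic in Section~\ref{sec:input}.

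\section{Preliminaries}

\subsection{Gaussian graphical models}
Let $G=(V,E)$ be a simple undirected graph with $m$ vertices. Let $L_G$ be the space of real symmetric $V \times V$ matrices that vanish at all pairs of distinct non-adjacent vertices. The model of $G$ consists of the mean zero Gaussians whose concentration matrix $\Psi$ lies in $L_G$. We write $n$ samples as the columns of a matrix $Y \in \RR^{V \times n}$. An MLE is a maximiser of
\[ \ell_Y(\Psi) = \log\det \Psi - \tfrac1n \tr(\Psi YY\T) \]
over the positive definite $\Psi \in L_G$.

For $n \leq m$, the matrix $Y$ is in \emph{general position} if any $n$ of its rows are linearly independent. This is equivalent to the condition on principal minors in the introduction. The Gaussian rank $r(G)$ is the least $n \geq 1$ such that the MLE exists for every $Y \in \RR^{V\times n}$ in general position. Almost every $Y$ is in general position, so $\mlt(G) \leq r(G)$. If $G$ contains a clique on $n$ vertices, then $\mlt(G) \geq n$, see~\cite{Buh93}.

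The \emph{weight} $\wt(f)$ of a vector is the number of its non-zero entries. We extend vectors and matrices indexed by a subset of $V$ by zeros.

\subsection{Orthogonal representations}
The lower bound in~\eqref{eq:bounds} rests on the following theorem of Lov\'asz, Saks and Schrijver.

\begin{theorem}[\cite{LSS89}]\label{thm:LSS}
Let $G$ be an $n$-connected graph on $m>n$ vertices. There are vectors $u_v \in \RR^{m-n}$, for $v \in V$, such that any $m-n$ of them are linearly independent and distinct non-adjacent vertices have orthogonal vectors.
\end{theorem}

\subsection{Complexity classes}
All reductions are polynomial-time many-one reductions. The class $\exists\RR$ consists of the problems that reduce to deciding whether a system of polynomial equations with integer coefficients has a real solution. The class $\forall\RR$ consists of their complements, see~\cite{SCM24}. The classes $\Sigma_2^p$ and $\Pi_2^p$ form the second level of the polynomial hierarchy. We use the following complete problem.

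\begin{theorem}[\cite{BKL02}, see also \cite{SU02}]\label{thm:GSS}
Given integer vectors $\alpha,\beta$ and an integer $c$, it is $\Sigma_2^p$-complete to decide whether there is a $0/1$ vector $x$ such that $\alpha \cdot x + \beta \cdot y \neq c$ for all $0/1$ vectors $y$.
\end{theorem}

\section{Witnesses for non-existence of the MLE}

We first describe the Gaussian rank without reference to the data.

\begin{definition}
An \emph{$n$-witness} is a non-zero positive semidefinite matrix $\Omega$ such that every non-zero vector in its column space has weight at least $n+1$. It is an $n$-witness \emph{for $G$} if also $\Omega \in L_G$.
\end{definition}

Part (a) of the next lemma is standard. It underlies the description of $\mlt(G)$ by equilibrium stresses in~\cite{BDG24}.

\begin{lemma}\label{lem:witness}
\begin{itemize}
\item[(a)] The MLE given $Y$ fails to exist if and only if $\Omega Y=0$ for some non-zero positive semidefinite $\Omega \in L_G$.
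\item[(b)] Let $n \leq m$. A non-zero positive semidefinite matrix $\Omega$ is an $n$-witness if and only if $\Omega Y=0$ for some $Y \in \RR^{V \times n}$ in general position.
\item[(c)] We have $r(G)>n$ if and only if there is an $n$-witness for $G$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\Omega$ is as in (a), then $\ell_Y(\id + t\Omega) \to \infty$ as $t \to \infty$. If there is no such $\Omega$, compactness gives $\varepsilon>0$ with $\tr(\Psi YY\T) \geq \varepsilon\,\tr(\Psi)$ for all positive semidefinite $\Psi \in L_G$. Then the superlevel sets of $\ell_Y$ are compact, and the MLE exists.

For (b), let $U$ be the column space of $\Omega$. If $\Omega Y=0$, each vector in $U$ is a linear relation among the rows of $Y$. In general position, a non-zero relation involves more than $n$ rows. Conversely, suppose that $\Omega$ is an $n$-witness. For each set $I$ of $n$ vertices, no non-zero vector of $U$ is supported in $I$, so the projection $U^\perp \to \RR^I$ is onto. Hence $n$ generic vectors of $U^\perp$ form a matrix in general position.

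Part (c) follows, because an $(n+1)$-witness is an $n$-witness, and there is no $n$-witness for $n \geq m$.
\end{proof}

In particular, $r(G)$ does not increase when we pass to a subgraph. Moreover, the Gram matrix of the vectors in Theorem~\ref{thm:LSS} is an $n$-witness, since a non-zero linear form vanishes on at most $m-n-1$ of them.

\begin{example}
In Example~\ref{ex:first}, assign the vectors $(1,0)$, $(1,1)$, $(0,1)$, $(1,-1)$ to the vertices in $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, $\{7,8\}$, respectively. Their Gram matrix lies in $L_G$. A non-zero linear form vanishes at no more than two vertices, so we have a $5$-witness. The graph is $5$-regular, hence $r(G)=6$ by~\eqref{eq:bounds}.
\end{example}

\subsection{Decomposing a witness}
To \emph{eliminate} a vertex from a graph is to join all pairs of its neighbours and then delete it. Suppose we eliminate $v_1,\ldots,v_k$ from $G$ in turn. The \emph{bag} of $v_i$ consists of $v_i$ and its neighbours at the time of its elimination.

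\begin{lemma}\label{lem:elim}
Every $n$-witness $\Omega$ for $G$ can be written as
\[ \Omega = w_1w_1\T + \cdots + w_kw_k\T + \Omega_0, \]
where $w_i$ is supported in the bag of $v_i$, the matrix $\Omega_0$ is positive semidefinite and supported on the remaining vertices, and the $w_i$ and the columns of $\Omega_0$ lie in the column space of $\Omega$. In particular:
\begin{itemize}
\item[(i)] if the bag of $v_i$ has at most $n$ vertices, then $w_i=0$;
\item[(ii)] if it has $n+1$ vertices, then $w_i$ is zero or its support is the whole bag;
\item[(iii)] if at most $n$ vertices remain, then $\Omega_0=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v=v_1$. If $\Omega_{vv}=0$, then column $v$ is zero and we set $w_1=0$. Otherwise, let $w_1$ be column $v$ divided by $\sqrt{\Omega_{vv}}$. The Schur complement $\Omega - w_1w_1\T$ is positive semidefinite and has zero row $v$. It vanishes at the non-edges of the graph obtained by eliminating $v$, and its columns lie in the column space of $\Omega$. We repeat this for $v_2,\ldots,v_k$. Statements (i)--(iii) follow from the definition of a witness.
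\end{proof}

This is a partial Cholesky decomposition, as used for sparse semidefinite matrices in~\cite{AHMR88}. Statistically, the $w_i$ are the regressions of a directed model in which the parents of $v_i$ are the other vertices of its bag. If $\Omega Y=0$ and $w_i \neq 0$, then row $v_i$ of $Y$ lies in the span of the rows of its parents. We refer to~\cite[\S\S2--4]{MRS21} for this comparison of directed and undirected models through the Cholesky factor.

\begin{example}\label{ex:ratio}
In Example~\ref{ex:first}, take $n=5$ and eliminate $1,2,5,6$. Every $5$-witness is $ww\T + w'(w')\T$, where $w$ is zero or has support $\{1,2,3,4,7,8\}$, and $w'$ is zero or has support $\{3,\ldots,8\}$. The entries at the non-edges $37$ and $47$ must cancel. Hence both vectors are non-zero and
\[ w(3)/w(4) = w'(3)/w'(4). \]
If the witness annihilates $Y$ in general position, then $w$ and $w'$ are determined by $Y$ up to scale. Varying row $1$ of $Y$ changes the left-hand side only. Thus the MLE exists for almost all~$Y$.
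\end{example}

\subsection{Gluing two witnesses}
Adding two stresses so that they cancel on a common edge is a familiar operation in rigidity theory, see~\cite{Con11}. We need a version that preserves general position.

\begin{lemma}\label{lem:glue}
Let $\Omega_1$ and $\Omega_2$ be $n$-witnesses indexed by $V_1$ and $V_2$, where $S=V_1 \cap V_2$ has at most $n$ elements. Suppose that both have a non-zero entry at $ab$, for distinct $a,b \in S$. Then there is an invertible diagonal matrix $D$ such that $\Omega_1 + D\Omega_2D$ is an $n$-witness that vanishes at $ab$.
\end{lemma}

\begin{proof}
Adding new indices to both sets, we can assume that $|S|=n$. By Lemma~\ref{lem:witness}(b), there are $Y_i \in \RR^{V_i \times n}$ in general position with $\Omega_iY_i=0$. After column operations, the rows of $Y_i$ in $S$ form the identity matrix. Let $A_i$ consist of the other rows. General position says that all square submatrices of $A_i$ are invertible. For $\Delta=\mathrm{diag}(\delta_s)_{s \in S}$, set
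\[ A = \begin{pmatrix} A_1 \\ A_2\Delta \end{pmatrix}, \qquad Y = \begin{pmatrix} \id \\ A \end{pmatrix} \in \RR^{(V_1 \cup V_2) \times n}. \]
Expand a minor of $A$ along the rows that come from $A_2\Delta$. This writes it as a sum of distinct monomials in the $\delta_s$, each with a non-zero coefficient. Hence $Y$ is in general position for generic $\Delta$.

Let $D$ equal $\Delta$ on $S$ and the identity on $V_2 \setminus S$. The rows of $Y$ in $V_2$ form the matrix $D^{-1}Y_2\Delta$, so both $\Omega_1$ and $D\Omega_2D$ annihilate $Y$. We choose a generic $\Delta$ for which their entries at $ab$ have opposite signs, and then multiply $D$ by a positive scalar so that these entries cancel. The sum is an $n$-witness by Lemma~\ref{lem:witness}(b).
\end{proof}

\section{Three samples: a characterisation and an algorithm}

By~\eqref{eq:bounds}, we have $r(G) \leq 1$ exactly when $G$ has no edges, and $r(G) \leq 2$ exactly when $G$ is a forest. In this section we treat the next case. We call a set $S$ of three vertices a \emph{loose triple} if every component of $G-S$ has at most two neighbours in $S$. Such triples are also used to decompose geometric constraint systems~\cite{FH97}.

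\begin{theorem}\label{thm:three}
We have $r(G) \leq 3$ if and only if every induced subgraph of $G$ on at least three vertices has a loose triple. This can be decided in polynomial time.
\end{theorem}

\begin{example}
Glue two copies of $K_4$ along an edge and delete that edge. The bounds~\eqref{eq:bounds} give $3 \leq r(G) \leq 4$. There is no loose triple, so $r(G)=4$.
\end{example}

We prove the theorem by means of two propositions. Given a loose triple $S=\{s_1,s_2,s_3\}$, assign each component of $G-S$ to an index $i$ such that $s_i$ has no neighbour in it. Let $V_i$ consist of $S \setminus \{s_i\}$ and the components assigned to $i$. Each $V_i$ is a proper subset of $V$, and any two of them share exactly one vertex.

\begin{proposition}\label{prop:split}
If $G$ has a loose triple and $r(G[V_i]) \leq 3$ for $i=1,2,3$, then $r(G) \leq 3$.
\end{proposition}

\begin{proof}
Suppose that $\Omega$ is a $3$-witness for $G$, and eliminate all vertices outside $S$. Each bag lies in some $V_i$, and $\Omega_0=0$ by Lemma~\ref{lem:elim}(iii). Grouping terms gives $\Omega=\Omega_1+\Omega_2+\Omega_3$, where $\Omega_i$ is supported on $V_i$ and is zero or a $3$-witness. No pair of vertices lies in two of the $V_i$, so the off-diagonal entries of $\Omega_i$ on $V_i$ agree with those of $\Omega$. Hence some $\Omega_i$ is a $3$-witness for $G[V_i]$, a contradiction.
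\end{proof}

\begin{proposition}\label{prop:notriple}
If $G$ has at least three vertices and no loose triple, then $r(G)>3$.
\end{proposition}

\begin{proof}
We use induction on $m$. We have $m \geq 4$, since otherwise $V$ is a loose triple. If $G$ is $3$-connected, Theorem~\ref{thm:LSS} gives a $3$-witness. Otherwise, $V$ is a union of two proper subsets $W_1,W_2$ with $W_1 \cap W_2=\{a,b\}$, such that every edge lies in one of them. Let $G_i$ be $G[W_i]$ with the edge $ab$ added, if it is absent.

We claim that a loose triple $S$ of $G_1$ would be loose in $G$. If $a,b \in S$, then a component of $G-S$ is either a component of $G_1-S$ or has all its neighbours in $\{a,b\}$. If, say, $a \notin S$, map all vertices of $W_2 \setminus W_1$ to $a$. A component of $G-S$ is sent to a connected set in $G_1-S$, and it loses no neighbours in $S$. This proves the claim.

Hence neither $G_1$ nor, by symmetry, $G_2$ has a loose triple. By induction, they have $3$-witnesses $\Omega_1$ and $\Omega_2$. If one of these vanishes at $ab$, it is a witness for $G$. If not, Lemma~\ref{lem:glue} gives a witness for $G$.
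\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The condition is necessary by Proposition~\ref{prop:notriple}, and sufficient by Proposition~\ref{prop:split} and induction. To test it, accept if $m \leq 3$. Otherwise search for a loose triple, reject if there is none, and recurse on the three graphs $G[V_i]$ if there is one. Each leaf of the recursion contains a pair of vertices, and no pair lies in two leaves. Hence there are $O(m^2)$ recursive calls.
\end{proof}

\section{Five or more samples}\label{sec:fixed}

In this section we show that the Gaussian rank is hard to determine even when it is bounded by a small constant.

\begin{theorem}\label{thm:fixed}
Fix $n \geq 5$. From a $3$-CNF formula $\varphi$, one can construct in polynomial time a graph $G$ with $\mlt(G)=n$ and
\[ r(G) = \begin{cases} n+1 & \text{if $\varphi$ is satisfiable,} \\ n & \text{otherwise.} \end{cases} \]
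In particular, it is coNP-hard to decide whether $r(G) \leq n$.
\end{theorem}

\begin{corollary}
It is coNP-hard to decide whether $r(G)=\mlt(G)$. Unless $\mathrm{P}=\mathrm{NP}$, the Gaussian rank cannot be approximated in polynomial time within a factor smaller than $6/5$.
\end{corollary}

Theorems~\ref{thm:three} and~\ref{thm:fixed} leave one fixed sample size undecided.

\begin{problem}\label{prob:four}
Can one decide in polynomial time whether $r(G) \leq 4$?
\end{problem}

\subsection{The switch}
We construct a graph, the \emph{switch}, that can stand in for either of two edges but not for both. It has four \emph{terminals} $a_1,a_2,b_1,b_2$ and six \emph{inner} vertices $p,q,s_1,s_2,x,y$. Consider the sets
\begin{align*}
C_1&=\{p,q,s_1,a_1,y\}, & C_2&=\{p,q,s_1,a_1\},\\
C_3&=\{p,q,s_2,a_2,y\}, & C_4&=\{p,q,s_2,a_2\},\\
C_5&=\{p,q,a_1,a_2,x\}, & C_6&=\{p,q,x\},\\
C_7&=\{p,y,b_1\}, & C_8&=\{y,b_1,b_2\}.
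\end{align*}
Enlarge each $C_j$ to a \emph{block} $B_j$ of size $n+1$, by adding new \emph{private} vertices that lie in no other block. Join any two vertices that share a block, except for the \emph{terminal pairs} $a_1a_2$ and $b_1b_2$ and the \emph{test pairs} in the following table.
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
\text{test pairs} & ps_1,qs_1 & ps_2,qs_2 & pa_1,qa_1 & pa_2,qa_2 & qx & qy & py & yb_1 & pq \\ \hline
\text{blocks} & 1,2 & 3,4 & 1,2,5 & 3,4,5 & 5,6 & 1,3 & 1,3,7 & 7,8 & 1\text{--}6
\end{array}
\]
The second row lists the blocks that contain each pair. The pair $a_1a_2$ lies only in $B_5$, the pair $b_1b_2$ lies only in $B_8$, and no other pair of terminals lies in a block.

We eliminate the private vertices first. The first private vertex of $B_j$ has bag $B_j$, and the later ones have smaller bags. We then eliminate $s_1,s_2,x,q,p,y$, whose bags are
\[ C_1,\quad C_3,\quad C_5,\quad \{q,p,a_1,a_2,y\},\quad \{p,a_1,a_2,y,b_1\},\quad \{y,a_1,a_2,b_1,b_2\}. \]
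These have five vertices each, and $5 \leq n$. The bags stay the same if the switch is attached to a larger graph at its terminals. By Lemma~\ref{lem:elim}, the switch then contributes to an $n$-witness a summand
\begin{equation}\label{eq:switch}
\sum_{j=1}^8 w_jw_j\T, \qquad \text{where each $w_j$ is zero or has support $B_j$.}
\end{equation}
We call block $j$ \emph{active} if $w_j \neq 0$. For an active block $j \leq 6$, we set $\rho_j=w_j(p)/w_j(q) \neq 0$.

\begin{lemma}\label{lem:exclusive}
Suppose that the matrix~\eqref{eq:switch} is non-zero and vanishes at all test pairs. Then it is non-zero at exactly one of $a_1a_2$ and $b_1b_2$. Moreover, blocks $1$ and $2$ are active and $\rho_1=\rho_2$.
\end{lemma}

\begin{proof}
No test pair lies in exactly one active block. The pairs $qs_1,qy,qs_2$ show that blocks $1$--$4$ are all active or all inactive. The same holds for blocks $5,6$ by the pair $qx$, and for blocks $7,8$ by the pair $yb_1$. If blocks $1$--$4$ were inactive, the pairs $qa_1$ and $py$ would make all blocks inactive. Hence blocks $1$--$4$ are active.

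The entry at $ps_1$ minus $\rho_1$ times the entry at $qs_1$ equals $(\rho_2-\rho_1)w_2(q)w_2(s_1)$. Thus $\rho_1=\rho_2$, and similarly $\rho_3=\rho_4$. The entry at $py$ minus $\rho_3$ times the entry at $qy$ gives
\[ (\rho_1-\rho_3)\,w_1(q)w_1(y) + w_7(p)w_7(y) = 0 . \]
Hence blocks $7$ and $8$ are active if and only if $\rho_1 \neq \rho_3$.

Suppose that block $5$ is active. The entry at $pa_1$ minus $\rho_1$ times the entry at $qa_1$ equals $(\rho_5-\rho_1)w_5(q)w_5(a_1)$, so $\rho_5=\rho_1$. The same computation at $a_2$ gives $\rho_5=\rho_3$. Hence block $8$ is inactive.

Finally, suppose that blocks $5$ and $8$ are both inactive. Then block $6$ is inactive and $\rho_1=\cdots=\rho_4$. The entry at $pq$ is $\rho_1\sum_{j \leq 4} w_j(q)^2 \neq 0$, a contradiction.
\end{proof}

Both possibilities occur in general position.

\begin{lemma}\label{lem:states}
Let $e$ be one of the two terminal pairs. The switch with the edge $e$ added has an $n$-witness that is non-zero at $e$.
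\end{lemma}

\begin{proof}
We use the following two lists of vectors. In both, $w_j$ is $1$ on the private vertices of $B_j$ and $0$ outside $B_j$.
{\small\setlength{\arraycolsep}{4pt}
\[
\begin{array}{c|rrrrrrrr}
 & p & q & s_1 & a_1 & s_2 & a_2 & y & x \\ \hline
w_1 & 1&1&1&1&0&0&1&0\\
w_2 & 1&1&-1&-2&0&0&0&0\\
w_3 & 1&1&0&0&1&1&-1&0\\
w_4 & 1&1&0&0&-1&-2&0&0\\
w_5 & 1&1&0&1&0&1&0&1\\
w_6 & -5&1&0&0&0&0&0&-1
\end{array}
\qquad
\begin{array}{c|rrrrrrr}
 & p & q & s_1 & a_1 & s_2 & a_2 & y \\ \hline
w_1 & 1&1&1&1&0&0&1\\
w_2 & 1&1&-1&-1&0&0&0\\
w_3 & 1&-1&0&0&1&1&1\\
w_4 & 1&-1&0&0&-1&-1&0
\end{array}
\]}

We claim that, for either list, every non-zero $f=\sum_j \gamma_jw_j$ has weight at least $n+1$. Increasing $n$ by one adds a private vertex to every block, so it suffices to treat $n=5$. Then blocks $1,\ldots,6$ have $1,2,1,2,1,3$ private vertices.

Divide the blocks into the groups $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, and call a group \emph{present} if one of its coefficients is non-zero. The \emph{own} vertices of a group are its private vertices together with $s_1$, $s_2$, $x$, respectively. They lie in no block of another group. Each two groups also have a \emph{link} vertex that lies in no block of the third group, namely $y$, $a_1$ or $a_2$.

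Consider a present group. If its even-numbered block has a non-zero coefficient, then $f$ is non-zero at three of its own vertices. For example, if $\gamma_2 \neq 0$, we take the two private vertices of $B_2$, and either the private vertex of $B_1$ (if $\gamma_1 \neq 0$) or $s_1$ (if $\gamma_1=0$). Otherwise, only the odd-numbered block contributes. Then $f$ is non-zero at two own vertices of the group, and at its link with any absent group. It follows that $\wt(f) \geq 2+2+2$ if three groups are present, and $\wt(f) \geq 3+3$ if two are present.

Now suppose that one group is present. If only one coefficient is non-zero, then $\wt(f)=6$. If $\gamma_1\gamma_2 \neq 0$, then $f$ is non-zero at three private vertices and at $y$. It is also non-zero at $p,q$ if $\gamma_1\gamma_2>0$, and at $s_1,a_1$ if $\gamma_1\gamma_2<0$. The case $\gamma_3\gamma_4 \neq 0$ is the same. If $\gamma_5\gamma_6 \neq 0$, then $f$ is non-zero at four private vertices and at $a_1,a_2$. This proves the claim, so $\sum_j w_jw_j\T$ is an $n$-witness for both lists.

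For the first list, this matrix vanishes at all test pairs and at $b_1b_2$, and it has entry $1$ at $a_1a_2$. This settles the case $e=a_1a_2$.

For the second list, we index the matrix by $B_1 \cup \cdots \cup B_4$. It vanishes at $a_1a_2$ and at all test pairs except $py$. The all-ones matrix on a block is an $n$-witness. By Lemma~\ref{lem:glue}, we glue on the all-ones matrix of $B_7$ to cancel the entry at $py$. This creates a non-zero entry at $yb_1$, which we cancel by gluing on the all-ones matrix of $B_8$. The result is the required witness for $e=b_1b_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}
We encode satisfiability as the existence of a cycle that avoids given pairs of edges, following the reduction for paths with forbidden pairs in~\cite{GMO76}.

Let $\varphi$ have $k \geq 2$ clauses, each with three literals. Take vertices $c_1,\ldots,c_k$, with indices modulo $k$. For each literal in clause $i$, join $c_{i-1}$ to $c_i$ by a new path of length $3k+2$, called a \emph{route}. Let $F$ be the resulting graph. Two routes \emph{conflict} if they belong to the same clause or if their literals are opposite. For each conflicting pair of routes, \emph{mark} one edge on each. We can do this so that no edge is marked twice and no marked edge contains a vertex $c_i$.

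The graph $G$ is obtained from $F$ in three steps:
\begin{enumerate}
\item delete the marked edges;
\item add a clique $K$ on $n-2$ new vertices, and join it to all vertices of $F$;
\item for each conflicting pair of routes, attach a new switch whose terminal pairs are the two marked edges of that pair.
\end{enumerate}

\begin{proposition}\label{prop:sat}
If $\varphi$ is satisfiable, then $G$ has an $n$-witness.
\end{proposition}

\begin{proof}
Choose a true literal in each clause of a satisfying assignment. Their routes form a cycle $Z$ in $F$, and no two of them conflict. The join of $Z$ and $K$ is $n$-connected, so it has an $n$-witness by Theorem~\ref{thm:LSS}. The only non-edges of $G$ at which this matrix can be non-zero are the marked edges of $Z$. These belong to distinct switches.

For each marked edge $e$ with a non-zero entry, we take the witness of Lemma~\ref{lem:states} on its switch and apply Lemma~\ref{lem:glue}. The two index sets meet in at most the four terminals. Gluing cancels the entry at $e$, and changes no entry at another non-edge of $G$. After the last step we have an $n$-witness for $G$.
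\end{proof}

\begin{proposition}\label{prop:unsat}
If $G$ has an $n$-witness $\Omega$, then $\varphi$ is satisfiable, and the summand~\eqref{eq:switch} of $\Omega$ is non-zero for some switch.
\end{proposition}

\begin{proof}
Eliminating the private and inner vertices of all switches gives $\Omega=\sum_\sigma \Omega_\sigma+\Omega_0$. Here $\Omega_\sigma$ is the summand~\eqref{eq:switch} of switch $\sigma$, and $\Omega_0$ is supported on the vertices of $F$ and $K$. Each test pair of $\sigma$ contains an inner vertex, so only $\Omega_\sigma$ contributes to its entry. Hence $\Omega_\sigma$ vanishes at its test pairs.

Call a marked edge \emph{open} if the summand of its switch is non-zero there. By Lemma~\ref{lem:exclusive}, a switch has one open edge if $\Omega_\sigma \neq 0$, and none otherwise. Since $\Omega \in L_G$, the matrix $\Omega_0$ is non-zero at each open edge. As $\Omega \neq 0$, it follows that $\Omega_0 \neq 0$. For the same reason, if $\Omega_0$ is non-zero at a pair of distinct vertices of $F$, then that pair is an unmarked edge of $F$ or an open edge.

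Every non-zero column of $\Omega_0$ has weight at least $n+1$, so it has at least three non-zero entries outside $K$. Hence the set of vertices of $F$ with a non-zero column is non-empty, and each of them is joined to two others by unmarked or open edges. We obtain a cycle in $F$ whose marked edges are all open.

This cycle is a union of routes. No two of them conflict, because no switch has two open edges. In particular, the two routes that meet at a vertex $c_i$ of the cycle belong to clauses $i$ and $i+1$. Thus the cycle contains a route from every clause. No two of their literals are opposite, so $\varphi$ is satisfiable. Finally, every route has a marked edge, so some edge is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Delete from $G$ the private vertices, the inner vertices in the order of their elimination, the interior vertices of the routes, the $c_i$, and then $K$. Each vertex has degree at most $n$ when it is deleted, so $r(G) \leq n+1$ by~\eqref{eq:bounds}. In any switch, $B_8 \setminus \{b_1\}$ is a clique on $n$ vertices, so $n \leq \mlt(G) \leq r(G)$. The formula for $r(G)$ now follows from Propositions~\ref{prop:sat} and~\ref{prop:unsat}.

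It remains to show that $\mlt(G) \leq n$. Suppose that the MLE fails to exist for some $Y \in \RR^{V \times n}$ in general position. Then $\Omega Y=0$ for an $n$-witness $\Omega$ for $G$. By Proposition~\ref{prop:unsat} and Lemma~\ref{lem:exclusive}, some switch has active blocks $1$ and $2$ with $\rho_1=\rho_2$. For $j=1,2$, the vector $w_j$ is, up to scale, the unique linear relation among the rows of $Y$ in $B_j$. Hence $\rho_1$ and $\rho_2$ are rational functions of $Y$. Let $z$ be a private vertex of $B_1$. Then $\rho_1$ is the ratio of two coordinates of row $z$, in the basis formed by the other rows in $B_1$, while $\rho_2$ does not depend on row $z$. Thus the equation $\rho_1=\rho_2$ confines $Y$ to a set of measure zero.
\end{proof}

\section{Unbounded sample size}\label{sec:input}

If the sample size may grow with the graph, the equalities of ratios from Example~\ref{ex:ratio} can express any system of polynomial equations. In addition, general position then consists of exponentially many conditions. We use these two features to strengthen the hardness.

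\begin{theorem}\label{thm:input}
Given a graph $G$ and an integer $n$, deciding whether $r(G) \leq n$ is both $\forall\RR$-hard and $\Pi_2^p$-hard.
\end{theorem}

Hence, unless the polynomial hierarchy collapses, neither $r(G) \leq n$ nor $r(G)>n$ has certificates that can be checked in polynomial time. Both parts of the theorem follow from one construction.

A \emph{simple system} is a finite set of equations of the forms $x=1$, $x+y=z$ and $xy=z$, in variables that range over $\RR \setminus \{0\}$. A matrix is \emph{totally non-singular} if all its square submatrices are invertible.

\begin{proposition}\label{prop:universal}
Consider a simple system and an $N \times T$ matrix $X$, with $N \geq 0$ and $T \geq 3$, whose first column consists of ones and whose other entries are variables of the system. One can construct in polynomial time a graph $G$ and an integer $n$ such that $r(G)>n$ if and only if the system has a solution at which $X$ is totally non-singular.
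\end{proposition}

\subsection{Proof of Proposition~\ref{prop:universal}}
We first translate the system into incidences, in the manner of von Staudt, cf.~\cite{Mne88}. We build a bipartite graph $H$ of \emph{points} and \emph{lines}, in which each vertex $v$ has a prescribed support $S_v \subseteq \{1,\ldots,T\}$. A \emph{realisation} assigns to each $v$ a vector $u_v \in \RR^T$ with support exactly $S_v$, such that adjacent vertices have orthogonal vectors.

There is one point $e$ with full support, and the support of every point contains~$1$. We may multiply all points by an invertible diagonal matrix and all lines by its inverse, and we may rescale each vector. Hence a realisation can be normalised so that $u_e=(1,\ldots,1)$ and all points have first coordinate $1$.

To \emph{tie} some points on $\{i,j\}$ is to add a line with support $\{i,j\}$ that is adjacent to them. Their supports must contain $i$ and $j$. This line can be realised if and only if the ratio of coordinates $i$ and $j$ is the same for all these points. We assume that the system has an equation $x=1$, adding a new variable if necessary. The graph $H$ consists of $e$ and the following parts.
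\begin{enumerate}
\item For each variable $x$, take a point $v_x$ with full support, and tie it to $e$ on $\{2,j\}$ for each $j \geq 3$. Its vector is $(1,x,\ldots,x)$, which defines a non-zero value for $x$.
\item For an equation $x=1$, tie $v_x$ to $e$ on $\{1,2\}$.
\item For an equation $xy=z$, take two points with support $\{1,2,3\}$. Ties to $e,v_x,v_y,v_z$ on $\{1,2\}$ and $\{1,3\}$ make their first three coordinates $(1,1,y)$ and $(1,x,z)$. Tie them to each other on $\{2,3\}$. This says that $y=z/x$.
\item For an equation $x+y=z$, take three points with supports $\{1,2\}$, $\{1,3\}$, $\{1,2,3\}$. Ties to $v_x,v_y,v_z$ make their first three coordinates $(1,z,0)$, $(1,0,z)$, $(1,x,y)$. Add a line with support $\{1,2,3\}$ adjacent to all three. The first two points make it a multiple of $(z,-1,-1)$, and the third says that $x+y=z$.
\item For each row $(1,x_2,\ldots,x_T)$ of $X$, take $M$ \emph{row points} with full support. For each $j \geq 2$, use a single line to tie all of them to $v_{x_j}$ on $\{1,j\}$. Their vectors all equal that row of $X$.
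\end{enumerate}
Thus every normalised realisation gives a solution of the system, and every solution arises in this way.

Let $g$ be the number of vertices of $H$ other than the row points. It does not depend on $M$. We set
\[ M=2Tg, \qquad n=(N+1)M+2g-1 . \]
To construct $G$, start with the complement of $H$. For $j=1,\ldots,T$, enlarge the set $C_j=\{v : j \in S_v\}$ to a block $B_j$ of size $n+1$ by adding private vertices. Join each private vertex to the rest of its block. Since $NM \leq |C_j| \leq NM+g$, each block has between $M+g$ and $M+2g$ private vertices.

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
Let $\Omega$ be an $n$-witness for $G$, and eliminate the private vertices. The number of remaining vertices is $NM+g \leq n$. By Lemma~\ref{lem:elim}, we have $\Omega=\sum_{j=1}^T w_jw_j\T$, where each $w_j$ is zero or has support $B_j$. An edge of $H$ that belongs to a tie on $\{i,j\}$ is a non-edge of $G$ that lies in blocks $i$ and $j$ only. Hence $w_i=0$ if and only if $w_j=0$. By the ties in (1) and (2), all $w_j$ are non-zero. The vectors $u_v=(w_1(v),\ldots,w_T(v))$ therefore form a realisation of $H$.

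Conversely, given a realisation, let $w_j(v)$ be the $j$th coordinate of $u_v$, and let $w_j$ be $1$ on the private vertices of $B_j$. Then $w_j$ has support $B_j$ and $\sum_j w_jw_j\T \in L_G$.

In both situations, it remains to show that $\sum_j w_jw_j\T$ is an $n$-witness if and only if $X$ is totally non-singular at the corresponding solution. The $M$ row points of any one row have proportional vectors. Choosing one for each row gives a matrix $X'$ that differs from $X$ by scaling rows and columns. Let $f=\sum_j \gamma_jw_j$, let $t=\wt(\gamma) \geq 1$, and let $k$ be the number of zeros of $X'\gamma$. Counting the private vertices, the row points and the other $g$ vertices gives
\[ t(M+g)+(N-k)M \;\leq\; \wt(f) \;\leq\; t(M+2g)+(N-k)M+g . \]
If $t=1$, then $k=0$ and $\wt(f)=n+1$. If $t \geq 2$ and $k<t$, then
\[ \wt(f) \geq (N+1)M+tg \geq n+1. \]
If $k \geq t$, then
\[ \wt(f) \leq NM+(2T+1)g=(N+1)M+g \leq n. \]
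Hence we have a witness if and only if $k<t$ for every $\gamma \neq 0$. This says that no square submatrix of $X'$ is singular.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:input}}
We use a standard normal form for polynomial equations.

\begin{lemma}\label{lem:simple}
Consider a system of polynomial equations with integer coefficients in real variables, where some designated variables are required to be non-zero. One can construct in polynomial time a simple system that is solvable if and only if the given system is, and whose solutions give the same tuples of values to the designated variables.
\end{lemma}

\begin{proof}
Compute the polynomials from the variables and the constant $1$ by negations, additions and multiplications, using binary expansions for the coefficients. Represent each value $f$ in this computation by two variables $(f^+,f^-)$, with the intended meaning $f=f^+-f^-$. The constant $1$ is $(1+1,1)$. Negation swaps the two entries, addition is entrywise, and the product of $f$ and $h$ is $(f^+h^+ + f^-h^-,\ f^+h^- + f^-h^+)$. An equation $f=0$ becomes $1 \cdot f^+=f^-$. For a designated variable $x$, we add the equation $x+x^-=x^+$. With a new variable for each intermediate value, this is a simple system.

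Each of its solutions gives a solution of the original system. Conversely, we write each variable of an original solution as a difference of two positive numbers. Then all intermediate values are positive, and hence non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:input}]
Lemma~\ref{lem:simple} and Proposition~\ref{prop:universal}, with $N=0$ and $T=3$, show that deciding $r(G)>n$ is $\exists\RR$-hard.

For $\Sigma_2^p$-hardness, we reduce from Theorem~\ref{thm:GSS}. We detect subset sums by a Vandermonde determinant with a skipped power, as in~\cite{Kha95,Eri99}. Let $\beta=(\beta_1,\ldots,\beta_T)$. We can assume that all $\beta_i$ are non-zero. We can also assume that $T \geq 3$, by appending positive entries too large to occur in a solution. Choose an integer $L>\|\alpha\|_1+\|\beta\|_1+|c|$, and set
\[ \Theta=\{3^iL,\ 3^iL+\beta_i : 1 \leq i \leq T\}, \qquad \tau(x)=c-\alpha \cdot x+L\sum_{i=1}^T 3^i . \]
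The set $\Theta$ has $2T$ elements. Fix a $0/1$ vector $x$. Consider a subset of $\Theta$ that contains $d_i$ elements of the $i$th pair, and let $y_i \in \{0,1\}$ record whether it contains $3^iL+\beta_i$. Its sum is $\tau(x)$ if and only if
\[ L\sum_{i}(d_i-1)3^i=c-\alpha \cdot x-\beta \cdot y . \]
The right-hand side has absolute value less than $L$, so both sides must vanish. The left-hand side vanishes only if all $d_i=1$. Hence some $T$ elements of $\Theta$ sum to $\tau(x)$ if and only if $\alpha \cdot x+\beta \cdot y=c$ for some $0/1$ vector $y$.

Let $R(x)$ be the $2T \times T$ matrix with rows
\[ \big(1,\ \theta,\ \ldots,\ \theta^{T-2},\ \theta^T-\tau(x)\theta^{T-1}\big), \qquad \theta \in \Theta . \]
Its minor on rows $\theta_1,\ldots,\theta_T$ is $\big(\sum_i\theta_i-\tau(x)\big)\prod_{i<j}(\theta_j-\theta_i)$. Thus the instance is positive if and only if all maximal minors of $R(x)$ are non-zero for some $0/1$ vector $x$.

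Now consider the polynomial equations $x_i^2=x_i$ and $X=R(x)A$. Here $A$ is a $T \times T$ matrix of variables, the first column of $X$ consists of ones, and the other entries of $X$ are designated variables. If $X$ is totally non-singular at a solution, then all maximal minors of $R(x)$ are non-zero.

Conversely, suppose that these minors are non-zero. Then the column space of $R(x)$ projects onto $\RR^I$ for every set $I$ of at most $T$ rows. It contains the all-ones vector, whose projections are non-zero. Taking the other columns of $X$ to be generic vectors in this space therefore makes $X$ totally non-singular.

All coefficients have polynomial bit length. Lemma~\ref{lem:simple} and Proposition~\ref{prop:universal} now give $G$ and $n$ such that $r(G)>n$ if and only if the instance is positive.
\end{proof}

\end{document}
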